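\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\hahn}{(\!(t^{\mathbf R})\!)}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\cO}{\mathcal O}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frb}{\mathfrak b}
\newcommand{\frc}{\mathfrak c}
\newcommand{\frp}{\mathfrak p}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[The inductive description of log canonical pairs]
{A short proof of Musta\c{t}\u{a}'s inductive description of log canonical pairs}
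\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Musta\c{t}\u{a}, a power of a Weierstrass polynomial in $n+1$
variables is log canonical precisely when a certain pair in $n$ variables, built
from its coefficients, is log canonical. We give a short proof by testing log
canonicity on individual arcs with real exponents. The comparison between the two
dimensions then comes down to the chain rule.
\end{abstract}

\thanks{2020\,\emph{Mathematics Subject Classification}.
Primary 14B05; Secondary 14E18, 13F25.}

\maketitle

\section{Introduction}

Log canonicity is a condition on all divisors over a given space, and a log
resolution reduces it to finitely many inequalities. A resolution, however, says
little about how the condition depends on the coefficients of the equations.
Musta\c{t}\u{a} showed in \cite{Mus} that one variable can be eliminated from this
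condition in a universal way, provided that negative exponents are allowed. The
purpose of this note is to give a short proof of his result.

Throughout, the ground field $K$ is algebraically closed, of characteristic zero. We
write $R=K\ps{x_1,\ldots,x_n}$, with $n\geq 1$, and $X=\Spec R$. Our pairs have the
form $(X,I^pJ^{-q})$, for ideals $I,J\subseteq R$ and rational numbers $p,q\geq 0$.
As in \cite{Mus}, saying that such a pair is log canonical includes the requirement
that $I$ and $J$ be nonzero.

\begin{theorem}[{\cite[Theorem~1.3]{Mus}}]\label{main_intro}
To every integer $d\geq 1$ and every rational number $c>0$ one can attach polynomials
$P_1,\ldots,P_r,Q_1,\ldots,Q_s\in\QQ[z_1,\ldots,z_d]$ and rational numbers
$p,q\geq 0$ with the following property. For all $K$ and $n$, and all
$a=(a_1,\ldots,a_d)\in R^d$ with entries of positive order, if
$$f=y^d+\sum_{i=1}^da_iy^{d-i},$$
and if $I=(P_1(a),\ldots,P_r(a))$ and $J=(Q_1(a),\ldots,Q_s(a))$, then
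$(\Spec R\ps{y},f^c)$ is log canonical if and only if $(X,I^pJ^{-q})$ is log
canonical.
\end{theorem}

We also recover the explicit form of the theorem given in \cite[Theorem~5.3]{Mus}
(see Theorem~\ref{main} and Remark~\ref{same} below), as well as the comparison
between the positive and the negative part of the pair, with the constant
$\frac{d}{d-1}$ (see Corollary~\ref{comparison}).

The theorem was motivated by Shokurov's ACC Conjecture, which has since been proved
in \cite{dFEM} for smooth varieties and in \cite{HMX} in general. The proof in
\cite{Mus} rests on the correspondence from \cite{ELM} between divisors and cylinders
in the space of arcs. One has to force the roots of $f$ along an arc to lie in
$K\ps{t}$, to select a root uniformly as the arc moves in a cylinder, and to count the
dimensions of the fibers of maps between cylinders. There is an earlier analytic
counterpart, due to Phong and Sturm: for a monic complex polynomial $h$ of degree $d$
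and $1/c\notin\{1,\ldots,d\}$, they estimate the integral of $|h|^{-2c}$ over a disc,
first by distances between roots, and then by a quotient of expressions in the
coefficients \cite[Theorems~1 and 3]{PS}. More recently, Jiao \cite{Jia} obtained a
closely related reduction of dimension for linear projections of complex projective
space, allowing divisors with coefficients of both signs. He restricts divisorial
valuations to the base, computes discrepancies on a surface over a discrete valuation
ring, and keeps track of the ramification in a splitting field.

\bigskip

Our proof uses neither families of arcs nor ramified covers, and it never compares
divisors in different dimensions. The tool is a criterion for log canonicity in terms
of single arcs $u=(u_1,\ldots,u_n)$, whose entries are power series in $t$ with
\emph{real} exponents. These series form an algebraically closed field, so $f(u,y)$
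splits. The field also carries a derivation $D$ for which powers of $t$ with
rationally independent exponents behave like independent variables. In place of the
codimension of a cylinder we use the number
$$A(u)=\ord(Du_1\wedge\cdots\wedge Du_n).$$
If $\alpha$ is a root of $f(u,y)$, then by the chain rule $D\alpha$ is a linear
combination of the $Du_i$. Hence
\begin{equation}\label{key}
A(u,w)=\ord\big(Du_1\wedge\cdots\wedge Du_n\wedge D(w-\alpha)\big)
\geq A(u)+\ord(w-\alpha),
\end{equation}
with equality when $w=\alpha+t^{\rho}$ and $\rho$ is a general real number. After
this, it only remains to maximize a piecewise linear function of $\rho$, and to
express the maximum by symmetric polynomials.

Several ingredients are borrowed. The plan of substituting an arc for $x$ and
factoring in $y$, the use of a nearest root, the numbers $\mu_i$ of \S 4, and the way
of writing their maximum as a difference all come from \cite{Mus}; nearest roots and
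the archimedean version of the $\mu_i$ are already in \cite{PS}. The function
$\phi_i$ of \S 4 appears in the same form in \cite{Jia}, where ideals of coefficients
are also handled by the classical device of Gauss's lemma with auxiliary variables.
The number $A(u)$ is a concrete analogue of the log discrepancy of a valuation
\cite{JM} and of Temkin's K\"ahler seminorm \cite{Tem2}, and (\ref{key}) corresponds
to the relation in \cite{Tem2} between that seminorm and the radius function on the
affine line. Our contribution is the choice of test arcs, which makes both the
criterion and (\ref{key}) elementary. The proof uses no result from these papers. It
relies on the standard facts about log resolutions recalled in \S 2, and on the fact
that the above field of series is algebraically closed.

After the review in \S 2, we prove the criterion in \S 3. In \S 4 we study one
polynomial over a valued field and write down the $P_i$ and the $Q_j$. The two parts
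are combined in \S 5.

\section{Background on log canonical pairs}

We refer to \cite[\S 3]{Kol} for singularities of pairs, and to \cite[\S 2]{dFM} for
the foundations in the case of formal power series rings. Let $I,J\subseteq R$ be
nonzero ideals, and let $p,q\in\QQ_{\geq 0}$.

\begin{definition}
The pair $(X,I^pJ^{-q})$ is \emph{log canonical} if
$$p\ord_E(I)-q\ord_E(J)\leq \ord_E(K_{X'/X})+1$$
whenever $X'\to X$ is proper and birational, $X'$ is regular, and $E$ is a prime
divisor on $X'$.
\end{definition}

By \cite{Tem1}, the pair has a log resolution $\pi\colon X'\to X$. This is a morphism
as above for which $I\cO_{X'}$ and $J\cO_{X'}$ define divisors that, together with
$K_{X'/X}$, are supported on a simple normal crossing divisor. Log canonicity can be
tested on the prime divisors of any one log resolution.

We will use this in local coordinates. A closed point $\xi\in X'$ lies over the closed
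point of $X$, has residue field $K$, and satisfies $\dim\cO_{X',\xi}=n$. For each
$\xi$ we choose regular parameters $s_1,\ldots,s_n$ such that $I\cO_{X'}$,
$J\cO_{X'}$, and $K_{X'/X}$ are defined at $\xi$ by monomials
$$\prod_js_j^{e_j},\qquad \prod_js_j^{e'_j},\qquad\text{and}\qquad
\prod_js_j^{\kappa_j},$$
respectively. Let $\pi_{\xi}=(\pi_1,\ldots,\pi_n)$ consist of the images of
$x_1,\ldots,x_n$ in $\widehat{\cO}_{X',\xi}=K\ps{s_1,\ldots,s_n}$. In this ring
$K_{X'/X}$ is defined by the Jacobian determinant (see \cite[\S 2]{dFM}), that is,
\begin{equation}\label{jacobian}
\det(\partial\pi_i/\partial s_j)=(\text{unit})\cdot\prod_js_j^{\kappa_j}.
\end{equation}
Every prime divisor on $X'$ contains a closed point. Hence $(X,I^pJ^{-q})$ is log
canonical if and only if
\begin{equation}\label{lc}
pe_j-qe'_j\leq\kappa_j+1\quad\text{for all $\xi$ and all $j$.}
\end{equation}

\section{Log canonical pairs via arcs with real exponents}

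For an associative $K$-algebra $B$, let $B\hahn$ be the ring of Hahn series over $B$.
Its elements are the formal sums $h=\sum_{\gamma\in\RR}h_{\gamma}t^{\gamma}$, with
$h_{\gamma}\in B$, whose support $\{\gamma\mid h_{\gamma}\neq 0\}$ is well ordered.
The least element of the support is denoted by $\ord(h)$, and $\ord(0)=\infty$. We
have $\ord(gh)\geq\ord(g)+\ord(h)$, with equality if the product of the leading
coefficients is nonzero.

The ring $L=K\hahn$ is a field, complete for the valuation $\ord$. Its valuation ring
$\cO_L$ has residue field $K$. Since $K$ is algebraically closed and $\RR$ is
divisible, \emph{$L$ is algebraically closed} (see \cite{Mac}, or \cite{Poo}).

Consider the $K$-vector space $V=K\otimes_{\QQ}\RR$, and put
$[\gamma]=1\otimes\gamma$ for $\gamma\in\RR$. We compute in the $L$-algebra
$(\bigwedge_KV)\hahn$, in which we write the product as $\wedge$. Define a map $D$
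from $L$ to this algebra by
$$D\Big(\sum_{\gamma}h_{\gamma}t^{\gamma}\Big)
=\sum_{\gamma}h_{\gamma}[\gamma]\,t^{\gamma}.$$
This is the operator $t\frac{d}{dt}$, except that the exponents are brought down as
vectors. It is a $K$-linear derivation, because
$[\gamma+\gamma']=[\gamma]+[\gamma']$. Moreover, $Dg\wedge Dh=-Dh\wedge Dg$, and
$\ord(Dh)\geq\ord(h)$.

\begin{definition}
An \emph{arc} on $X$ is a tuple $u=(u_1,\ldots,u_n)\in L^n$ with $\ord(u_i)>0$ for
all $i$. We put
$$\omega_u=Du_1\wedge\cdots\wedge Du_n\quad\text{and}\quad A(u)=\ord(\omega_u).$$
The arc is \emph{nondegenerate} if $\omega_u\neq 0$, that is, if $A(u)<\infty$.
\end{definition}

As $L$ is complete, an arc gives a local homomorphism $R\to\cO_L$, $g\mapsto g(u)$.
For an ideal $I\subseteq R$ we put $\ord_u(I)=\min_{g\in I}\ord(g(u))$, which can be
computed on any set of generators. We have the chain rule
\begin{equation}\label{chain}
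D(g(u))=\sum_{i=1}^n\frac{\partial g}{\partial x_i}(u)\,Du_i\quad\text{for }g\in R.
\end{equation}
Indeed, it holds for polynomials since $D$ is a derivation, and it passes to the
limit since $D$ does not decrease orders.

\begin{example}\label{monomial}
Every arc satisfies $A(u)\geq\sum_j\ord(u_j)$. Equality holds for
$u=(t^{m_1},\ldots,t^{m_n})$ if the $m_j>0$ are linearly independent over $\QQ$,
because then
$$\omega_u=[m_1]\wedge\cdots\wedge[m_n]\,t^{m_1+\cdots+m_n}\neq 0.$$
In particular, nondegenerate arcs exist.
\end{example}

\begin{proposition}\label{criterion}
Let $I,J\subseteq R$ be nonzero ideals, and let $p,q\in\QQ_{\geq 0}$. For every
nondegenerate arc $u$, both $\ord_u(I)$ and $\ord_u(J)$ are finite. The pair
$(X,I^pJ^{-q})$ is log canonical if and only if every nondegenerate arc $u$ satisfies
\begin{equation}\label{test}
p\ord_u(I)-q\ord_u(J)\leq A(u).
\end{equation}
\end{proposition}

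\begin{proof}
We keep the notation of \S 2. Note first that every arc $u$ can be written as
$\pi_{\xi}(v)$, for some closed point $\xi\in X'$ and some arc $v$. Indeed, $\pi$ is
surjective and of finite type, and $L$ is algebraically closed, so the morphism
$\Spec L\to X$ given by $u$ lifts to $X'$. By the valuative criterion of properness,
the lift extends to a morphism $\Spec\cO_L\to X'$ over $X$. Since $\cO_L$ has residue
field $K$, the closed point is mapped to a closed point $\xi$. The local homomorphism
$\cO_{X',\xi}\to\cO_L$ extends by continuity to $K\ps{s_1,\ldots,s_n}$, and we take
$v_j$ to be the image of $s_j$.

Now let $\xi$ and $v$ be arbitrary, and put $u=\pi_{\xi}(v)$. By (\ref{chain}) we
have
$$\omega_u=\det(\partial\pi_i/\partial s_j)(v)\cdot\omega_v.$$
If some $v_j$ is zero, then $u$ is degenerate. Otherwise all $m_j=\ord(v_j)$ are
finite, and
$$\ord_u(I)=\sum_je_jm_j,\qquad \ord_u(J)=\sum_je'_jm_j,$$
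while (\ref{jacobian}) and Example~\ref{monomial} give
\begin{equation}\label{bound}
A(u)=\sum_j\kappa_jm_j+A(v)\geq\sum_j(\kappa_j+1)m_j.
\end{equation}
This proves the finiteness assertion, and shows that (\ref{lc}) implies (\ref{test}).

Conversely, take any $\xi$, and take $v=(t^{m_1},\ldots,t^{m_n})$ as in
Example~\ref{monomial}. Then (\ref{bound}) is an equality, so $u$ is nondegenerate,
and (\ref{test}) reads
$$\sum_j(pe_j-qe'_j)m_j\leq\sum_j(\kappa_j+1)m_j.$$
Such tuples $(m_1,\ldots,m_n)$ are dense in $\RR_{\geq 0}^n$, and (\ref{lc}) follows.
\end{proof}

\section{Orders of differences of roots}

From now on we fix $d\geq 1$ and $c\in\QQ_{>0}$. Let $k$ be the number of those
$j\in\{1,\ldots,d\}$ for which $(d-j+1)c>1$; these are the indices $j\leq k$. If
$k\geq 1$, we put
$$\lambda_1=\cdots=\lambda_{k-1}=c\quad\text{and}\quad\lambda_k=(d-k+1)c-1.$$
Since $(d-k)c\leq 1$, we have $\lambda_1\geq\cdots\geq\lambda_k>0$.

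In this section $F$ is any algebraically closed field of characteristic zero, with a
valuation $\ord\colon F\to\RR\cup\{\infty\}$ that is trivial on $\QQ$. Let
$a=(a_1,\ldots,a_d)$ have entries in the valuation ring of $F$. The roots
$\alpha_1,\ldots,\alpha_d$ of $y^d+\sum_ia_iy^{d-i}$, listed with multiplicities, lie
in this ring as well. Given $i$, we arrange the $d$ numbers
$\ord(\alpha_i-\alpha_j)$ as $b_1\leq\cdots\leq b_d=\infty$, and we define
$$\mu_i=\mu_i(a)=\sum_{j=1}^k\lambda_jb_j\in[0,\infty]$$
(so $\mu_i=0$ if $k=0$). We also consider the continuous function on $[0,\infty)$
$$\phi_i(\rho)=c\sum_{j=1}^d\min\{\rho,\ord(\alpha_i-\alpha_j)\}-\rho.$$

\begin{lemma}\label{sup}
We have $\sup_{\rho\geq 0}\phi_i(\rho)=\mu_i$.
\end{lemma}

\begin{proof}
Put $b_0=0$. On the interval $(b_{j-1},b_j)$ the slope of $\phi_i$ is $(d-j+1)c-1$,
which is positive exactly when $j\leq k$. If $b_k<\infty$, the supremum is therefore
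$\phi_i(b_k)=\mu_i$. If $b_k=\infty$, then all slopes are at least $\lambda_k>0$, and
both sides are infinite.
\end{proof}

\bigskip

We next express the $\mu_i$ through the coefficients. We identify
$\QQ[z_1,\ldots,z_d]$ with the ring of $S_d$-invariants in $\QQ[y_1,\ldots,y_d]$ by
setting
$$y^d+\sum_{i=1}^dz_iy^{d-i}=\prod_{i=1}^d(y-y_i).$$
For an ideal $\frb\subseteq\QQ[z_1,\ldots,z_d]$ we write
$\ord\frb(a)=\min_{g\in\frb}\ord(g(a))$. We define $\ord\fra(\alpha)$ in the same way
for $\fra\subseteq\QQ[y_1,\ldots,y_d]$, where $\alpha=(\alpha_1,\ldots,\alpha_d)$.
These orders can be computed on generators. They take products of ideals to sums, and
sums of ideals to minima.

\begin{lemma}\label{norm}
Let $\fra=(g_1,\ldots,g_m)\subseteq\QQ[y_1,\ldots,y_d]$ be an $S_d$-stable ideal, and
let $\Nm(\fra)\subseteq\QQ[z_1,\ldots,z_d]$ be the ideal generated by the
coefficients of the following polynomial in $T$:
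$$\prod_{\sigma\in S_d}\Big(\sum_{\ell=1}^m\sigma(g_{\ell})\,T^{\ell}\Big).$$
Then $\ord\Nm(\fra)(a)=d!\cdot\ord\fra(\alpha)$.
\end{lemma}

\begin{proof}
The product is $S_d$-invariant, so its coefficients do lie in $\QQ[z_1,\ldots,z_d]$.
The coefficients of each factor generate $\sigma(\fra)=\fra$. We now evaluate at
$\alpha$ and apply Gauss's lemma: the least order of a coefficient is additive on
products in $F[T]$.
\end{proof}

Let $N$ be the denominator of $c$, so that the $N\lambda_j$ are positive integers. In
$\QQ[y_1,\ldots,y_d]$ we consider the ideals
$$\frc_i=\Big(\prod_{j=1}^k(y_i-y_{\sigma(j)})^{N\lambda_j}\ \Big|\
\sigma\in S_d\Big),\qquad
\fra_+=\prod_{i=1}^d\frc_i,\qquad \fra_-=\sum_{i=1}^d\prod_{j\neq i}\frc_j,$$
empty products being equal to $1$. The group $S_d$ permutes the $\frc_i$, hence it
preserves $\fra_+$ and $\fra_-$. After choosing generators once and for all, we put
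\begin{equation}\label{data}
\frp_+=\Nm(\fra_+),\qquad\frp_-=\Nm(\fra_-),\qquad q=\frac{1}{N\cdot d!}.
\end{equation}
These data involve only $d$ and $c$.

\begin{proposition}\label{orders}
For all $F$ and $a$ as above, the following equalities hold in $[0,\infty]$:
\begin{equation}\label{eq_orders}
q\ord\frp_+(a)=\sum_{i=1}^d\mu_i,\qquad q\ord\frp_-(a)=\min_i\sum_{j\neq i}\mu_j.
\end{equation}
In particular, $\max_i\mu_i=q\ord\frp_+(a)-q\ord\frp_-(a)$ if both orders are finite,
and $\max_i\mu_i=\infty$ otherwise.
\end{proposition}

\begin{proof}
Since $\lambda_1\geq\cdots\geq\lambda_k>0$, the sum
$\sum_{j\leq k}\lambda_j\ord(\alpha_i-\alpha_{\sigma(j)})$ is smallest when $\sigma$
lists the orders increasingly. Thus $\ord\frc_i(\alpha)=N\mu_i$, and it remains to
apply Lemma~\ref{norm} to $\fra_+$ and $\fra_-$.
\end{proof}

\begin{corollary}\label{comparison}
If $d\geq 2$, then every divisor $E$ over $\Spec K[z_1,\ldots,z_d]$ satisfies
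$$\ord_E(\frp_+)\geq\frac{d}{d-1}\ord_E(\frp_-).$$
\end{corollary}

\begin{proof}
Extend $\ord_E$ to an algebraic closure $F$ of $K(z_1,\ldots,z_d)$, and take
$a_i=z_i$. The minimum in (\ref{eq_orders}) is at most the average over $i$, which is
$\frac{d-1}{d}\sum_j\mu_j$.
\end{proof}

\section{The reduction of dimension}

Let $a_1,\ldots,a_d\in R$ have positive order, and let $f=y^d+\sum_ia_iy^{d-i}$. For
an arc $u$ on $X$ we apply the notation of \S 4 to $F=L$ and
$a(u)=(a_1(u),\ldots,a_d(u))$. Thus $f(u,y)=\prod_i(y-\alpha_i)$, with
$\alpha_i\in L$. Since the $a_j(u)$ have positive order, so do the $\alpha_i$. We
write the arcs on $\Spec R\ps{y}$ as $(u,w)$, so that
$\omega_{(u,w)}=\omega_u\wedge Dw$.

The next statement contains Theorem~\ref{main_intro}: one takes generators of
$\frp_+$ for the $P_i$, generators of $\frp_-$ for the $Q_j$, and $p=q$.

\begin{theorem}\label{main}
Let $\frp_+$, $\frp_-$, and $q$ be given by {\rm (\ref{data})}. Let $I$ and $J$ be
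the ideals of $R$ generated by the images of $\frp_+$ and $\frp_-$, respectively,
under $z_i\mapsto a_i$. The following are equivalent:
\begin{enumerate}
\item[i)] The pair $(\Spec R\ps{y},f^c)$ is log canonical.
\item[ii)] Every nondegenerate arc $u$ on $X$ satisfies
$\max_i\mu_i(a(u))\leq A(u)$.
\item[iii)] The pair $(X,I^qJ^{-q})$ is log canonical.
\end{enumerate}
\end{theorem}

\begin{remark}\label{same}
For $\frac1d<c\leq 1$, the pair in iii) is the one in \cite[Theorem~5.3]{Mus}.
Indeed, the integer called $p$ there is our $k$, the constants $c_1$ and $c_2$ are
$c-\lambda_k$ and $\lambda_k$, and
$$\mu_i=c_1(b_1+\cdots+b_{k-1})+c_2(b_1+\cdots+b_k).$$
The two $\QQ$-ideals in that theorem are constructed in \cite[\S 4]{Mus} so as to
have as orders the right-hand sides of (\ref{eq_orders}), for coefficients in
$K'\ps{t}$, where $K'$ is any algebraically closed field of characteristic zero. For
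every divisor $E$ over $X$, the valuation $\ord_E$ is induced by a map from $R$ to
such a ring: complete at the generic point of $E$, and extend the residue field.
Hence the pull-backs of those $\QQ$-ideals to $X$ have the same order along every $E$
as $I^q$ and $J^q$, respectively.
\end{remark}

\begin{example}
Let $f=y^3+gy+h$, with $\Delta=4g^3+27h^2\neq 0$, and let $\frac23\leq c\leq 1$, so
that $k=2$. Along a nondegenerate arc $u$, the three differences of roots have orders
$\beta,\beta,\beta'$, for some $\beta\leq\beta'<\infty$. Therefore
$\max_i\mu_i=c\beta+(2c-1)\beta'$ and $\ord_u(\Delta)=4\beta+2\beta'$. Since the
roots add up to zero, $\beta$ is the least order of a root, and the Newton polygon
gives $\ord_u(g^3,h^2)=6\beta$. By Proposition~\ref{criterion}, condition ii) says
that
$$\Big(X,\ (\Delta)^{c-\frac12}\,(g^3,h^2)^{-\frac{3c-2}{6}}\Big)$$
is log canonical. This is the description of cubics found in \cite{Mus}.
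\end{example}

\bigskip

The link between the two dimensions is the following observation.

\begin{lemma}\label{root}
If $u$ is an arc on $X$ and $\alpha$ is a root of $f(u,y)$, then
$\omega_u\wedge D\alpha=0$. Hence every arc $(u,w)$ satisfies
$$\omega_{(u,w)}=\omega_u\wedge D(w-\alpha).$$
\end{lemma}

\begin{proof}
Let $m$ be the multiplicity of the root $\alpha$, and let
$g=\partial^{m-1}f/\partial y^{m-1}$. As we are in characteristic zero,
$g(u,\alpha)=0$ and $\frac{\partial g}{\partial y}(u,\alpha)\neq 0$. The chain rule
(\ref{chain}) for the arc $(u,\alpha)$ gives
$$\sum_{i=1}^n\frac{\partial g}{\partial x_i}(u,\alpha)\,Du_i
+\frac{\partial g}{\partial y}(u,\alpha)\,D\alpha=0.$$
Thus $D\alpha$ is an $L$-linear combination of the $Du_i$, and
$\omega_u\wedge Du_i=0$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with ii)$\Leftrightarrow$iii). If $I$ or $J$ is zero, then iii) fails by
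convention. Condition ii) fails too, since nondegenerate arcs exist, and
$\max_i\mu_i(a(u))=\infty$ for all $u$ by Proposition~\ref{orders}. If $I$ and $J$
are nonzero, then their orders along a nondegenerate arc $u$ are finite by
Proposition~\ref{criterion}, and Proposition~\ref{orders} gives
$$\max_i\mu_i(a(u))=q\ord_u(I)-q\ord_u(J).$$
The equivalence now follows from Proposition~\ref{criterion}.

Next, assume ii), and let $(u,w)$ be a nondegenerate arc. Then $u$ is nondegenerate
as well. Choose $i$ for which $\rho=\ord(w-\alpha_i)$ is largest. Lemma~\ref{root}
gives $A(u,w)\geq A(u)+\rho$, and in particular $\rho$ is finite. For every $j$ we
have $\ord(w-\alpha_j)\leq\rho$. Since
$\alpha_i-\alpha_j=(w-\alpha_j)-(w-\alpha_i)$, we also have
$\ord(w-\alpha_j)\leq\ord(\alpha_i-\alpha_j)$. Using Lemma~\ref{sup} and ii), we
obtain
$$c\ord(f(u,w))=c\sum_j\ord(w-\alpha_j)\leq\phi_i(\rho)+\rho
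\leq A(u)+\rho\leq A(u,w).$$
By Proposition~\ref{criterion} in dimension $n+1$, this proves i).

Finally, assume i), and fix a nondegenerate arc $u$ on $X$ and an index $i$. Let
$\eta\neq 0$ be the leading coefficient of $\omega_u$. It lies in
$\bigwedge^n(K\otimes_{\QQ}\Gamma)$ for some finite-dimensional $\QQ$-subspace
$\Gamma\subset\RR$. Take any real number $\rho>0$ outside $\Gamma$, so that
$\eta\wedge[\rho]\neq 0$, and put $w=\alpha_i+t^{\rho}$. By Lemma~\ref{root} we have
$\omega_{(u,w)}=\omega_u\wedge[\rho]t^{\rho}$. Hence $(u,w)$ is nondegenerate, with
$A(u,w)=A(u)+\rho$. On the other hand,
$\ord(w-\alpha_j)\geq\min\{\rho,\ord(\alpha_i-\alpha_j)\}$ for every $j$. Together
with i) and Proposition~\ref{criterion}, this yields
$$\phi_i(\rho)+\rho\leq c\ord(f(u,w))\leq A(u,w)=A(u)+\rho.$$
Since $\Gamma$ is countable and $\phi_i$ is continuous, it follows that
$\phi_i(\rho)\leq A(u)$ for all $\rho\geq 0$. By Lemma~\ref{sup} we get
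$\mu_i(a(u))\leq A(u)$, which proves ii).
\end{proof}

\end{document}
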